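\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Damped waves on the lumpy torus]{Imperfect geometric control and
sub-exponential decay: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burq and Christianson that damped
waves on a torus of revolution with an undamped hyperbolic geodesic cannot
decay faster than $e^{-c\sqrt t}$, even with a loss of derivatives. The proof
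uses one explicit WKB function, placed slightly above the separatrix, and the
energy identity. It needs no reflection symmetry and no special form of the
metric near the geodesic.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the damped wave equation on a compact manifold when the
geometric control condition of Rauch and Taylor \cite{RT} fails. If the only
undamped geodesic is closed and hyperbolic, Christianson \cite{Chr} proved
that the energy decays like $e^{-c\sqrt t}$, with a loss of derivatives; see
also \cite{CSVW}. Whether this can be improved depends on the global dynamics.
The decay is exponential in an example of Lebeau \cite{Leb}, and on hyperbolic
surfaces by a theorem of Jin \cite{Jin}. In particular, the logarithmic lower
bound on the resolvent, which L\'eautaud \cite{Lea} proved whenever geometric
control fails, does not decide the question. Burq and Christianson
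\cite[Theorem 1]{BC} showed that the rate is optimal on a ``lumpy torus'',
where the undamped geodesic has homoclinic connections. We give a simpler
proof of their theorem.

As in \cite{BC}, we construct quasimodes of frequency about $k$ with decay
rate $O(1/\log k)$, and follow them up to times of order $\log^2k$. The
difference lies in the construction. The quasimodes of \cite{BC} live on the
separatrix and must be continued through a hyperbolic fixed point. This takes
a normal form, a Fourier integral operator, the asymptotics of a transfer
matrix, a matching argument and a gluing argument. We observe that the fixed
point can be avoided. The geodesics at energy $k^{-1/4}$ above the separatrix
still take a time of order $\log k$ to go around the torus, and they stay far
enough from the fixed point for the first WKB approximation to hold
everywhere. The quasimode is then given by a formula, which we check by
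differentiating it.

\subsection{Organization}
In \S\ref{S:main} we describe the surface and state the lower bound and the
quasimode estimate. The quasimodes are constructed in \S\ref{S:WKB}, and the
lower bound is deduced in \S\ref{S:decay}. The proofs use none of the results
cited above. We do not discuss the separate results of \cite{BC} on
overdamping.

\section{Imperfect geometric control on a torus of revolution}
\label{S:main}

Let $\TT=\mathbb{R}/2\pi\ZZ$ and give $M=\TT_z\times\TT_\theta$ the metric
$g=dz^2+R^2(z)\,d\theta^2$, so that
\[
\Delta_g=R^{-1}\p_zR\,\p_z+R^{-2}\p_\theta^2 .
\]
We assume that $R$ and the damping $a=a(z)\geq0$ are smooth, that
\begin{equation}\label{E:hyp}
R\geq R(0)=1,\qquad\text{and that $a=0$ in a neighbourhood of $\{R=1\}$.}
\end{equation}
The example of \cite{BC} is a special case. There $R$ and $a$ are even, the
only minimum of $R$ is at $z=0$, and near this point $R^{-2}=1-z^2$ and $a=0$.

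We consider the equation
\begin{equation}\label{E:dwe}
\begin{cases}
(\p_t^2-\Delta_g+a\,\p_t)u=0&\text{on }M\times(0,\infty),\\
(u,\p_tu)|_{t=0}=(u_0,u_1),
\end{cases}
\end{equation}
with energy
\[
E(u,t)=\tfrac12\bigl(\|\p_tu(t)\|^2+\|\nabla u(t)\|^2\bigr).
\]
Norms without a subscript are those of $L^2(M)$. Constants may depend on $R$
and $a$, but never on $t$ or on the parameter $k$ below.

\begin{theorem}\label{T:decay}
Assume \eqref{E:hyp} and let $\delta>0$. Suppose that
\begin{equation}\label{E:rate}
E(u,t)\leq f(t)\,\|(u_0,u_1)\|_{H^{1+\delta}\times H^\delta}^2
\end{equation}
for all $t\geq0$ and all solutions of \eqref{E:dwe} with data in
$H^{1+\delta}\times H^\delta$. Then there are $C,c_\delta>0$ such that
\[
f(t)\geq C^{-1}e^{-c_\delta\sqrt t}\qquad\text{for all }t\geq0.
\]
\end{theorem}

If \eqref{E:rate} holds for real solutions, it holds for complex ones, by
adding the inequalities for the real and imaginary parts. We work with complex
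solutions. Set
\[
P(\tau)=-\Delta_g-\tau^2+i\tau a,
\]
so that $(\p_t^2-\Delta_g+a\,\p_t)(e^{i\tau t}v)=e^{i\tau t}P(\tau)v$.

\begin{theorem}\label{T:quasi}
Assume \eqref{E:hyp}. There are constants $A>0$ and $C_s$, $s\geq0$, with the
following property. For each integer $k\geq16$ there are $\tau\in\mathbb{C}$
and $v\in C^\infty(M)$ such that
\begin{itemize}
\item $k\leq\Re\tau\leq2k$ and $0\leq\Im\tau\leq A/\log k$;
\item $\|v\|=1$ and $\|v\|_{H^s}\leq C_sk^s$ for all $s\geq0$;
\item $\|P(\tau)v\|\leq Ak^{1/2}$.
\end{itemize}
\end{theorem}

The construction is the classical one on an invariant torus, with a
Bohr--Sommerfeld condition on the phase \cite{Kel}. It is also well known that
$\Im\tau$ should be half the average of the damping over the torus; see
Hitrik, Sj\"ostrand and V\~u Ng\d{o}c \cite{HSV} for much finer results of
this kind. Our only addition is to let the torus approach the separatrix like
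a small negative power of $k$. Any such power makes the average of the damping
$O(1/\log k)$, and a small power keeps the WKB error well below $k$, which is
all that Theorem \ref{T:decay} requires.

The quasimodes obtained in this way have $\Re\tau-k\asymp k^{3/4}$. Those of
\cite[Theorem 2]{BC} have $\Re\tau-k=O(1)$, which is the regime studied by
Colin de Verdi\`ere and Parisse \cite{CP} in the self-adjoint case. We neither
use nor recover the information at that finer scale.

\subsection{The WKB construction}\label{S:WKB}

Let $W=1-R^{-2}$. By \eqref{E:hyp} we have $0\leq W<1$ and $W(0)=W'(0)=0$,
and $W$ is bounded below by a positive constant on the support of $a$.

\begin{proof}[Proof of Theorem \ref{T:quasi}]
\emph{The phase.} For $k^{-1/4}\leq\eps\leq2k^{-1/4}$, put
\[
p(z)=\sqrt{\eps+W(z)},\qquad\omega=\sqrt{1+\eps},\qquad
\varphi(z,\theta)=\theta+\int_0^zp(y)\,dy .
\]
Then $\eps\leq1$, $\eps\leq p^2\leq2$, and
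\begin{equation}\label{E:eikonal}
|\nabla\varphi|^2=p^2+R^{-2}=\omega^2 .
\end{equation}
Since $\p_\eps\int_\TT p\,dz=\int_\TT(2p)^{-1}dz\geq1$, the quantity
$k\int_\TT p\,dz$ increases by at least $k^{3/4}>2\pi$ as $\eps$ runs through
its interval. We fix an $\eps$ for which it belongs to $2\pi\ZZ$. Then
$e^{-ik\varphi}$ is a smooth function on $M$.

\smallskip
\emph{The decay rate.} Define $\tau=k\omega+i\beta$, where
\begin{equation}\label{E:beta}
2\beta=\int_\TT\frac{a}{p}\,dz\bigg/\int_\TT\frac{dz}{p}.
\end{equation}
Thus $2\beta$ is the time average of $a$ along the geodesics tangent to
$\nabla\varphi$, on which $\dot z=p/\omega$. The numerator in \eqref{E:beta}
is bounded, because $p\geq\sqrt W\geq c>0$ on the support of $a$. For the
denominator, $W\leq Cz^2$ gives
\[
\int_\TT\frac{dz}{p}\geq\int_0^1\frac{dz}{\sqrt\eps+Cz}
=\frac1C\log\Bigl(1+\frac C{\sqrt\eps}\Bigr)\geq c\log k .
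\]
Hence $0\leq\beta\leq C/\log k$, and $\tau$ is as required.

\smallskip
\emph{The amplitude.} Let
\begin{equation}\label{E:q}
q=-\frac{(Rp)'}{2Rp}+\frac{\omega(2\beta-a)}{2p},\qquad
b(z)=\exp\int_0^zq(y)\,dy .
\end{equation}
Both terms of $q$ have integral zero over $\TT$: the first is the derivative
of $-\frac12\log(Rp)$, and for the second this is \eqref{E:beta}. So $b$ is
periodic, and we may define
\[
v=c_k\,b\,e^{-ik\varphi}\in C^\infty(M),
\]
with $c_k>0$ chosen so that $\|v\|=1$. Using $b'=qb$ and
$\Delta_g\varphi=(Rp)'/R$, we compute
\begin{align*}
\frac{P(\tau)v}{v}
&=k^2\bigl(|\nabla\varphi|^2-\omega^2\bigr)
+ik\Bigl(2pq+\frac{(Rp)'}{R}+\omega(a-2\beta)\Bigr)\\
&\quad+\beta^2-a\beta-q'-q^2-\frac{R'}{R}\,q .
\end{align*}
The two brackets vanish, by \eqref{E:eikonal} and \eqref{E:q}. Therefore
\begin{equation}\label{E:error}
P(\tau)v=\Bigl(\beta^2-a\beta-q'-q^2-\frac{R'}{R}\,q\Bigr)v .
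\end{equation}

\smallskip
\emph{The estimates.} We have $(p^m)'=\frac m2W'p^{m-2}$ and
$p^{-2}\leq\eps^{-1}$, so by induction
$|\p_z^jp^m|\leq C_{j,m}\,\eps^{-j}p^m$ for $j\geq0$ and $m\in\ZZ$. Since
\[
q=-\frac{R'}{2R}-\frac{W'}{4p^2}+\frac{\omega(2\beta-a)}{2p},
\]
it follows that $|\p_z^jq|\leq C_j\eps^{-1-j}$. Thus \eqref{E:error} gives the
pointwise bound
\[
|P(\tau)v|\leq C\eps^{-2}|v|\leq Ck^{1/2}|v| .
\]
Finally,
\[
\p_\theta v=-ikv,\qquad\p_zv=(q-ikp)v,\qquad
|\p_z^j(q-ikp)|\leq C_jk^{1+j}.
\]
Leibniz's rule and induction give
$|\p^\alpha v|\leq C_\alpha k^{|\alpha|}|v|$. Hence
$\|v\|_{H^s}\leq C_sk^s$ for integers $s\geq0$, and by interpolation for all
$s\geq0$.
\end{proof}

\subsection{From quasimodes to the lower bound}\label{S:decay}

The remaining step is the standard comparison of a quasimode with an exact
solution, as in \cite[\S2.2]{BC}. Let $\tau$ and $v$ be given by Theorem
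\ref{T:quasi}, and let $u$ be the smooth solution of \eqref{E:dwe} with data
$(v,i\tau v)$.

\begin{lemma}\label{L:energy}
For all $t\geq0$,
\[
\|\p_tu(t)\|\geq k\,e^{-At/\log k}-At\,k^{1/2}.
\]
\end{lemma}

\begin{proof}
The difference $w=u-e^{i\tau t}v$ has zero initial data and satisfies
\[
(\p_t^2-\Delta_g+a\,\p_t)w=F,\qquad F=-e^{i\tau t}P(\tau)v .
\]
Here $\|F(t)\|\leq Ak^{1/2}$, because $\Im\tau\geq0$. Since $a\geq0$, the
energy identity gives
\[
\frac{d}{dt}E(w,t)=\Re\int_MF\,\overline{\p_tw}-\int_Ma\,|\p_tw|^2
\leq Ak^{1/2}\sqrt{2E(w,t)} .
\]
Thus $\|\p_tw(t)\|\leq\sqrt{2E(w,t)}\leq At\,k^{1/2}$. On the other hand,
\[
\|\p_t(e^{i\tau t}v)\|=|\tau|\,e^{-t\Im\tau}\geq k\,e^{-At/\log k},
\]
and the lemma follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:decay}]
Fix $k_0\geq16$ such that $\log^2k\leq k^{1/4}$ for all $k\geq k_0$. Given
$t\geq0$, let $k$ be any integer with $k\geq k_0e^{2\sqrt{At}}$. Then
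$At\leq\frac14\log^2k$, so
\[
At\,k^{1/2}\leq\tfrac14k^{3/4}\leq\tfrac14k\,e^{-At/\log k}.
\]
Lemma \ref{L:energy} now gives $E(u,t)\geq\frac18k^2e^{-2At/\log k}$. Since
\[
\|(v,i\tau v)\|^2_{H^{1+\delta}\times H^\delta}\leq Ck^{2+2\delta},
\]
with $C$ depending on $\delta$, the hypothesis \eqref{E:rate} implies
\begin{equation}\label{E:final}
f(t)\geq C^{-1}k^{-2\delta}e^{-2At/\log k}.
\end{equation}
Take the smallest admissible $k$. Then $k\leq2k_0e^{2\sqrt{At}}$ and
$2At/\log k\leq\sqrt{At}$. After enlarging $C$, we obtain
\[
f(t)\geq C^{-1}e^{-(4\delta+1)\sqrt{At}} .\qedhere
\]
\end{proof}

\begin{remark}
If $\delta\leq1$, the integer $k=\lceil k_0\exp(2\sqrt{At/\delta})\rceil$ is
also admissible in \eqref{E:final}. This choice shows that one may take
$c_\delta=5\sqrt{A\delta}$.
\end{remark}

\begin{thebibliography}{CSVW14}

\bibitem[BC15]{BC}
N.~Burq and H.~Christianson,
\emph{Imperfect geometric control and overdamping for the damped wave
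equation}, Comm. Math. Phys. \textbf{336} (2015), 101--130; arXiv:1309.6967.
Numbering refers to the arXiv version.

\bibitem[Chr07]{Chr}
H.~Christianson,
\emph{Semiclassical non-concentration near hyperbolic orbits},
J. Funct. Anal. \textbf{246} (2007), 145--195; corrigendum, ibid.
\textbf{258} (2010), 1060--1065.

\bibitem[CSVW14]{CSVW}
H.~Christianson, E.~Schenck, A.~Vasy and J.~Wunsch,
\emph{From resolvent estimates to damped waves},
J. Anal. Math. \textbf{122} (2014), 143--162; arXiv:1206.1565.

\bibitem[CP94]{CP}
Y.~Colin de Verdi\`ere and B.~Parisse,
\emph{\'Equilibre instable en r\'egime semi-classique. II. Conditions de
Bohr--Sommerfeld}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{61}
(1994), 347--367.

\bibitem[HSV07]{HSV}
M.~Hitrik, J.~Sj\"ostrand and S.~V\~u Ng\d{o}c,
\emph{Diophantine tori and spectral asymptotics for nonselfadjoint
operators}, Amer. J. Math. \textbf{129} (2007), 105--182.

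\bibitem[Jin17]{Jin}
L.~Jin,
\emph{Damped wave equations on compact hyperbolic surfaces},
arXiv:1712.02692.

\bibitem[Kel58]{Kel}
J.~B.~Keller,
\emph{Corrected Bohr--Sommerfeld quantum conditions for nonseparable
systems}, Ann. Physics \textbf{4} (1958), 180--188.

\bibitem[L\'ea23]{Lea}
M.~L\'eautaud,
\emph{Long time energy averages and a lower resolvent estimate for damped
waves}, arXiv:2309.12709.

\bibitem[Leb96]{Leb}
G.~Lebeau,
\emph{\'Equation des ondes amorties}, in Algebraic and Geometric Methods in
Mathematical Physics (Kaciveli, 1993), Kluwer, 1996, 73--109.

\bibitem[RT74]{RT}
J.~Rauch and M.~Taylor,
\emph{Exponential decay of solutions to hyperbolic equations in bounded
domains}, Indiana Univ. Math. J. \textbf{24} (1974), 79--86.

\end{thebibliography}

\end{document}
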